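\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}_K}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fD}{\mathfrak{D}}

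\title[Brun--Titchmarsh for Chebotarev in the optimal range]{A Chebotarev variant of the Brun--Titchmarsh theorem in the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L/F$ be a Galois extension of number fields with group $G$, and let $C$ be a conjugacy class of $G$. Let $K$ be the fixed field of an abelian subgroup meeting $C$, and let $\cQ$ be the largest norm of the conductor of a character of that subgroup. We prove unconditionally that
\[
\pi_C(x,L/F)\le \frac{|C|}{|G|}\,\frac{(2+\epsilon)x}{\log (x/(D_K\cQ))}\qquad\text{for } x\ge e^{c(\epsilon)[K:\Q]}(D_K\cQ)^{1+\epsilon}.
\]
Neither the exponent of $D_K$ nor that of $\cQ$ in this range can be taken below $1$. We also prove a fully explicit inequality with leading constant $2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

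For coprime integers $a$ and $q\ge1$, write $\pi(x;q,a)$ for the number of primes up to $x$ in the class $a$ modulo $q$. One expects $\pi(x;q,a)\sim x/(\varphi(q)\log x)$ as soon as $x\ge q^{1+\epsilon}$, but even the generalized Riemann hypothesis (GRH) is only known to give this when $x$ exceeds about $q^{2}$. An upper bound of the right order is available throughout the expected range. This is the Brun--Titchmarsh theorem, which Montgomery and Vaughan \cite{MV} put in the form
\begin{equation}\label{eq:MV}
\pi(x;q,a)\le \frac{2x}{\varphi(q)\log(x/q)},\qquad x>q.
\end{equation}

This paper concerns the extension of \eqref{eq:MV} to the Chebotarev density theorem. Given a Galois extension of number fields $L/F$ with group $G$ and a conjugacy class $C\subset G$, put
\[
\pi_C(x,L/F)=\#\Big\{\fp\subset\mathcal O_F \text{ unramified in } L:\ \Big(\frac{L/F}{\fp}\Big)=C,\ \N_{F/\Q}\fp\le x\Big\}.
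\]
The problem is to determine how large $x$ must be for the estimate
\begin{equation}\label{eq:order}
\pi_C(x,L/F)\ll\frac{|C|}{|G|}\frac{x}{\log x}
\end{equation}
to hold uniformly in the fields. Lagarias, Montgomery, and Odlyzko \cite{LMO} proved \eqref{eq:order} when $\log x\gg(\log D_L)(\log\log D_L)(\log\log\log e^{20}D_L)$, where $D_L$ is the absolute discriminant of $L$.

Later results follow Weiss \cite{Wei} in using smaller invariants. Choose an abelian subgroup $A\subset G$ that meets $C$. Denote its fixed field by $K$, and set
\[
n_K=[K:\Q],\qquad \cQ=\max_{\chi\in\widehat A}\N_{K/\Q}\ff_\chi,
\]
where $\ff_\chi$ is the conductor of $\chi$. Thorner and Zaman \cite{TZ18} obtained \eqref{eq:order} for
\[
x\gg D_K^{164}\cQ^{123}+D_K^{55}\cQ^{87}n_K^{68n_K}+D_K^2\cQ^2n_K^{14000n_K}.
\]
With larger powers of $D_K$ and $\cQ$ they reached the leading constant $2+o(1)$, and in \cite{TZ19} they gave an asymptotic formula once $x$ exceeds a large power of $D_K\cQ n_K^{n_K}$. Explicit bounds based on lattice point counting are due to Debaene \cite{Deb} for $F=\Q$, and to Deshouillers, Gun, Ramar\'e, and Sivaraman \cite{DGRS} for ray classes. The latter has the shape of \eqref{eq:MV}, but both carry a heavy dependence on $K$. Hu, Iyer, and Shashkov \cite[Theorem 1.1]{HIS} proved that
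\begin{equation}\label{eq:HIS}
\pi_C(x,L/F)\le 11.3\,\frac{|C|}{|G|}\frac{x}{\log x}\qquad\text{for } x\ge e^{92n_K+36}(D_K\cQ)^{8.4}n_K^{4.2n_K}.
\end{equation}

Our main theorem lowers the exponent $8.4$ to $1+\epsilon$, removes the factor $n_K^{4.2n_K}$, and recovers the shape of \eqref{eq:MV} with $D_K\cQ$ in the role of $q$.

\begin{thm}\label{thm:main}
For every $\epsilon>0$ there is an effectively computable constant $c(\epsilon)$ with the following property. Let $L/F$ be a Galois extension of number fields with group $G$, let $C$ be a conjugacy class, and let $K$ be the fixed field of an abelian subgroup meeting $C$. If
\begin{equation}\label{eq:range}
x\ge e^{c(\epsilon)n_K}(D_K\cQ)^{1+\epsilon},
\end{equation}
then
\[
\pi_C(x,L/F)\le\frac{|C|}{|G|}\,\frac{(2+\epsilon)x}{\log(x/(D_K\cQ))}.
\]
\end{thm}

The factor $e^{c(\epsilon)n_K}$ is bounded when the degree is bounded, and it is $D_K^{o(1)}$ when the root discriminant of $K$ tends to infinity. Both exponents in \eqref{eq:range} are best possible up to $\epsilon$, even for the weaker conclusion \eqref{eq:order}.

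\begin{prop}\label{prop:sharp}
Let $a,b\ge0$ with $\min(a,b)<1$, and let $c\ge2$. There exist an abelian extension $L/K$ with $n_K\le2$, a class $C$, and a number $x\ge cD_K^a\cQ^b$ such that
\[
\pi_C(x,L/K)>\frac{cx}{[L:K]\log x}.
\]
\end{prop}

At the price of the exponent $3/2$ on $D_K$, we can remove $\epsilon$ and compute all constants.

\begin{thm}\label{thm:explicit}
In the setting of Theorem \ref{thm:main}, put $q=e^{23n_K}D_K^{3/2}\cQ$. For all $x>q$,
\[
\pi_C(x,L/F)\le\frac{|C|}{|G|}\,\frac{2x}{\log(x/q)}.
\]
\end{thm}

\begin{remark}
In the range of \eqref{eq:HIS} we have $x\ge q^4$, so Theorem \ref{thm:explicit} replaces $11.3$ by $8/3$ there. It gives the constant $11.3$ already for $x\ge e^{29n_K}D_K^{1.83}\cQ^{1.22}$.
\end{remark}

\begin{remark}
Zero-free half-planes for Hecke $L$-functions have recently been announced \cite{OAI,Liu}. We do not use them. They would not give \eqref{eq:range} through the explicit formula, since for cyclotomic fields even GRH stops at about $\cQ^2$.
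\end{remark}

\begin{remark}
Proposition \ref{prop:sharp} concerns the range only, and we make no claim that the upper bound itself is optimal. We leave open whether Theorem \ref{thm:main} holds with $\epsilon=0$ for all $x>D_K\cQ$.
\end{remark}

As in \cite{Wei,HIS}, the proofs apply the Selberg sieve to the ideals of $K$. There are three new inputs.

First, we count ideals by Hecke's unfolding and Poisson summation, with test functions whose Fourier transforms have compact support. The remainder terms then vanish up to level about $x/(D_K\cQ)$. This is close in spirit to Huxley's large sieve \cite{Hux}, and we let the support depend on the modulus in analogy with the weighted sieve of \cite{MV}. Our test functions cost only $e^{O(n_K)}$ in the range.

Second, we show that the remainders are small on average up to level about $x/(D_K^{1/2}\cQ)$. This rests on a second moment bound for short vectors in ideal lattices. Its proof uses the Riemann--Roch viewpoint of van der Geer and Schoof \cite{GS}, and it is modeled on the pairing of a special divisor with its residual in Martens' theorem \cite{Mar}.

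Third, we prove that
\[
\sum_{\N\fa\le z}\frac1{\N\fa}\ge\kappa\Big(\log z-\frac14\log D_K-5n_K\Big)\qquad\text{for all }z>0,
\]
where $\kappa$ is the residue of $\zeta_K$ at $1$. The usual contour argument \cite{Wei,TZ17,HIS} needs $z$ to exceed $D_K^{1/2}$. The coefficient $1/4$ is familiar for sums over primes, from the unconditional discriminant bounds of Odlyzko, Serre, and Poitou \cite{Poi} and from Heath-Brown's work \cite{HB}. We borrow the weights $1/(\N\fp^j+1)$ from the former.

The last two inputs fit together exactly. The second permits $z^2\approx x/(D_K^{1/2}\cQ)$, and then $\log z-\frac14\log D_K\approx\frac12\log(x/(D_K\cQ))$.

As an application, let $f$ be a primitive positive definite integral binary quadratic form of discriminant $-d$, and let $\pi_f(x)$ count the primes up to $x$ that it represents. Put $\delta_f=1/2$ if $f(u,v)$ is properly equivalent to $f(u,-v)$, and $\delta_f=1$ otherwise. For reduced $f$ with leading coefficient $a$, Zaman \cite{Zam} bounded $\pi_f(x)$ to the right order when $x\ge(d^2/a)^{1+\epsilon}$, and under GRH when $x\ge(d/a)^{1+\epsilon}$. Since $a\le\sqrt d$, the following result extends the unconditional range for every form of large discriminant.

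\begin{cor}\label{cor:forms}
For every $\epsilon>0$ there is a constant $c'(\epsilon)$ such that
\[
\pi_f(x)\le\frac{(2+\epsilon)\,\delta_f\,x}{h(-d)\log(x/d)}\qquad\text{for }x\ge c'(\epsilon)d^{1+\epsilon}.
\]
\end{cor}

\subsection*{Outline of the paper}
Section \ref{sec:prelim} fixes notation and constructs the test functions. Section \ref{sec:reduce} passes to the abelian extension $L/K$. The three estimates for sums over ideals occupy Section \ref{sec:sums}. We set up the sieve in Section \ref{sec:sieve} and complete the proofs of Theorems \ref{thm:main} and \ref{thm:explicit} in Section \ref{sec:BT}. Section \ref{sec:last} treats Proposition \ref{prop:sharp} and Corollary \ref{cor:forms}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $K$ be a number field.
\begin{itemize}
\item $n=n_K=r_1+2r_2$ is its degree, $r=r_1+r_2$, and $D=D_K$.
\item $\fD$ is the different, $U=\cO^\times$, and $h_K$ is the class number.
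\item $\kappa$ is the residue of $\zeta_K(s)$ at $s=1$.
\item Sums over $\fa,\fd,\dots$ run over nonzero integral ideals, and $\fp$ is prime.
\item $\mu$, $\varphi$, and $\tau$ are the M\"obius, Euler, and divisor functions on ideals.
\end{itemize}
The constant implied in $e^{O_\eta(n)}$ is effectively computable and depends only on the subscripts. We always take $0<\eta\le1$.

Let $K_\infty=\prod_{v\mid\infty}K_v$ and $n_v=[K_v:\R]$. For $t\in K_\infty$ put
\[
\N t=\prod_v|t_v|^{n_v},\qquad |t|^2=\sum_vn_v|t_v|^2.
\]
We use the Lebesgue measure $dt$ of this Euclidean structure and the Fourier transform $\widehat f(\xi)=\int f(t)e^{-2\pi i\operatorname{Tr}(t\xi)}\,dt$. The norm $\|\cdot\|$ is that of $L^2$.

An \emph{ideal lattice} is a set $J=u\mathfrak b$ with $u\in K_\infty^\times$ and $\mathfrak b$ a fractional ideal. Its norm is $\N J=\N u\,\N\mathfrak b$, its covolume is $\sqrt D\,\N J$, and its dual is $J^*=\fD^{-1}J^{-1}$. By the inequality of arithmetic and geometric means,
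\begin{equation}\label{eq:short}
|\xi|\ge\sqrt n\,(\N J)^{1/n}\qquad(0\ne\xi\in J).
\end{equation}

Let $H=\{\theta\in K_\infty:\N\theta=1\}$, and let $H^+$ be the subgroup of elements that are positive at all real places. Normalize the Haar measure on $H$ so that $dt=dy\,d\theta$ for $t=y^{1/n}\theta$. Fix a relatively compact fundamental domain $\cF$ for $H/U$. The class number formula reads
\begin{equation}\label{eq:cnf}
h_K\operatorname{vol}(\cF)=\kappa\sqrt D.
\end{equation}

Let $B=\{t:|t_v|\le1\text{ for all }v\}$, and let $\beta(y)$ be the measure of $\{\theta\in H:y^{1/n}\theta\in B\}$. The part of this set in $H^+$ has measure $2^{-r_1}\beta(y)$. For $t$ uniform in $B$, the numbers $|t_v|^{n_v}$ are independent and uniform in $[0,1]$. Hence $\beta(y)=2^{r_1}(2\pi)^{r_2}(\log (1/y))^{r-1}/(r-1)!$ for $y\le1$, and $\beta(y)=0$ for $y>1$. In particular,
\begin{equation}\label{eq:beta}
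\beta(y)\le(3/\eta)^ny^{-\eta}\quad(y>0),\qquad 2^{-r_1}\beta(y)\ge1\quad(0<y\le e^{1-n}).
\end{equation}

Now let $L/K$ be abelian with group $A$ of order $m$, and fix $g\in A$. We abbreviate
\[
\Pi(x)=m\,\pi_{\{g\}}(x,L/K).
\]
By class field theory, each $\chi\in\widehat A$ defines a \emph{primitive} Hecke character with conductor $\ff_\chi$, and $\chi(\fa)=0$ exactly when $\fa$ is not coprime to $\ff_\chi$. For nonzero $\alpha\in\cO$ we have
\[
\chi(\alpha\cO)=\chi_{\rm f}(\alpha)\chi_\infty(\alpha).
\]
Here $\chi_\infty$ is a product of sign characters on $K_\infty^\times$, and $\chi_{\rm f}$ is a character of $(\cO/\ff_\chi)^\times$ extended by zero. The character $\chi_{\rm f}$ is nontrivial unless $\ff_\chi=\cO$, in which case it is identically $1$. Let $\fm$ be the least common multiple of the $\ff_\chi$. The letter $\fc$ runs over a fixed set of integral ideals, coprime to $\fm$, that represent the ideal classes.

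\subsection{Preliminary estimates}
For $T>0$, let $\cB_T$ be the space of continuous $f\in L^1(K_\infty)$ with $\widehat f$ supported in the ball $|\xi|\le T\sqrt n$. Let $\cP_T$ be the space of continuous real-valued functions in $L^2(K_\infty)$ satisfying the same support condition. A product of elements of $\cP_{T_1}$ and $\cP_{T_2}$ lies in $\cB_{T_1+T_2}$. Each $f\in\cB_T$ equals its convolution with a suitable Schwartz function, so Poisson summation applies to $f$ with absolute convergence.

We need one crude test function and one precise family.

\begin{lem}\label{lem:Phi0}
There is $\Phi_0\in\cP_{1/6}$ such that $\Phi_0\ge1$ on $B$, $\|\Phi_0\|^2\le8^n$, and the Fourier transform of $\Phi_0^2$ is supported in $\frac13B$. Moreover,
\begin{equation}\label{eq:Phi0}
\int_{H^+}\Phi_0(y^{1/n}\theta)^2\,d\theta\ge1\qquad(0<y\le e^{1-n}).
\end{equation}
\end{lem}

\begin{proof}
Take orthonormal coordinates $x_1,\dots,x_n$ consisting of $t_v$ at the real places and $\sqrt2\Re t_v$, $\sqrt2\Im t_v$ at the complex places. Put $\Phi_0=\prod_j3\sin(\pi x_j/3)/(2x_j)$. Each factor is at least $1$ on $[-\frac32,\frac32]$, has squared norm $3\pi^2/4<8$, and has Fourier transform supported in $[-\frac16,\frac16]$. This gives the first assertions, and \eqref{eq:Phi0} follows from \eqref{eq:beta}.
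\end{proof}

\begin{lem}\label{lem:PhiT}
There is a continuous, compactly supported function $\Psi:H^+\to\R$ with $\int\Psi^2\,d\theta=1$ and the following property. For every $T\ge100$, some $\Phi_T\in\cP_T$ satisfies
\[
\|\Phi_T\|^2\le1+5T^{-1/2},\qquad\int_{H^+}\Phi_T(y^{1/n}\theta)\Psi(\theta)\,d\theta\ge1\quad(1\le y\le2).
\]
\end{lem}

\begin{proof}
Put $u_v=\log|t_v|$. Give $\R^r$ the metric $\sum n_v\,du_v^2$, with gradient $\nabla_u$. Let $\Psi_0(u)=\prod_v\cos(\pi u_v)$ on $[-\frac12,\frac12]^r$, extended by zero. Then
\[
\int|\nabla_u\Psi_0|^2\le\pi^2n\int\Psi_0^2.
\]
By Fubini's theorem, the restriction of $\Psi_0$ to some hyperplane $\sum n_vu_v=c$ is nonzero and satisfies the same inequality. Since $\Psi_0$ is even, we may take $c\le0$. Translate this restriction by $-\frac cn(1,\dots,1)$, pull it back to $H^+$, and normalize it. We obtain a compactly supported Lipschitz function $\Psi$ with
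\[
\int\Psi^2\,d\theta=1,\qquad\int|\nabla_u\Psi|^2\,d\theta\le\pi^2n,\qquad|\theta_v|\ge e^{-1/2}\text{ on its support}.
\]
(If $r=1$, then $\Psi$ is constant.) Extend $\Psi$ by zero to $H$.

Let $h=T^{-1/2}\le\frac1{10}$. Let $\psi$ be the continuous function that equals $1$ on $[1,2+2h]$, vanishes outside $[1-h,2+4h]$, and is linear on the two remaining intervals. Put $E(y^{1/n}\theta)=\psi(y)\Psi(\theta)$. Then $\|E\|^2=1+3h$.

The vector $(1,\dots,1)$ is orthogonal to the hyperplane $\sum n_vu_v=0$, and $|\nabla_u\log y|^2=n$. So $|\nabla_uE|^2=ny^2\psi'^2\Psi^2+\psi^2|\nabla_u\Psi|^2$. The Euclidean gradient on $K_\infty$ satisfies $|\nabla E|^2\le\max_v|t_v|^{-2}\,|\nabla_uE|^2$. Therefore
\[
\|\nabla E\|^2\le en\int\max(1,y^{-2})\big(y^2\psi'^2+\pi^2\psi^2\big)\,dy
\le en\Big(\frac1h+\frac{2.4^2}{2h}+1.31\pi^2\Big)\le\frac{14.1\,n}h.
\]
Let $E_1$ be the orthogonal projection of $E$ onto $\cP_{T/1.1}$. By Plancherel's theorem,
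\[
\|E-E_1\|^2\le\frac{1.21\,\|\nabla E\|^2}{4\pi^2nT^2}\le\frac49h^3.
\]
By Cauchy--Schwarz, the function $\psi_1(y)=\int E_1(y^{1/n}\theta)\Psi(\theta)\,d\theta$ then satisfies $\int_0^\infty(\psi-\psi_1)^2\,dy\le\frac49h^3$.

Finally, put $E_2(t)=h^{-1}\int_1^{1+h}E_1(\rho^{1/n}t)\,d\rho$. Then $E_2\in\cP_T$ and $\|E_2\|\le\|E\|$. For $1\le y\le2$ we have $\psi=1$ on $[y,y+hy]$, so
\[
\int E_2(y^{1/n}\theta)\Psi(\theta)\,d\theta=\frac1{hy}\int_y^{y+hy}\psi_1\ge1-\frac23h.
\]
Take $\Phi_T=E_2/(1-\frac23h)$, and note that $1+3h\le(1+5h)(1-\frac43h)$ for $h\le\frac1{10}$.
\end{proof}

\subsection{Auxiliary results}
The following two bounds are standard; compare \cite{Wei,TZ17}.

\begin{lem}\label{lem:div}
We have $\tau(\fa)\le e^{O_\eta(n)}(\N\fa)^\eta$ for every $\fa$, and $\N\fm\le\cQ^2$.
\end{lem}

\begin{proof}
The ratio $(j+1)/\N\fp^{j\eta}$ is $O_\eta(1)$, and it is at most $1$ unless $\N\fp<2^{1/\eta}$. There are at most $2^{1/\eta}n$ such primes, which proves the first bound. If $\fp^j$ exactly divides $\fm$ and $j\ge1$, then the characters with $\fp^j\nmid\ff_\chi$ form a proper subgroup of $\widehat A$. So the mean of $\log\N\ff_\chi$ over $\widehat A$ is at least $\frac12\log\N\fm$.
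\end{proof}

\section{Reduction to the abelian case}\label{sec:reduce}

Both theorems follow from the next statement, which is proved in Section \ref{sec:BT}.

\begin{lem}\label{lem:abelian}
Let $L/K$ be abelian, and let $g\in\operatorname{Gal}(L/K)$.
\begin{enumerate}
\item[(a)] If $x$ satisfies \eqref{eq:range}, then $\Pi(x)\le(2+\epsilon)x/\log(x/(D\cQ))$.
\item[(b)] If $x>q=e^{23n}D^{3/2}\cQ$, then $\Pi(x)\le2x/\log(x/q)$.
\end{enumerate}
\end{lem}

Since we only want an upper bound, the classical change of base field needs no error term.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:explicit}]
Choose $g\in C\cap A$, of order $f$ say, and let $\fp$ be a prime of $F$ counted by $\pi_C(x,L/F)$. Exactly $|G|/(|C|f)$ primes of $L$ above $\fp$ have Frobenius $g$. Each has decomposition group $\langle g\rangle\subset A$. So the prime $\mathfrak q$ of $K$ below it has the same absolute norm as $\fp$, is unramified in $L$, and has Frobenius $g$. There are $m/f$ primes of $L$ above each such $\mathfrak q$, so $\fp$ gives rise to at least $|G|/(|C|m)$ primes $\mathfrak q$. Thus $\pi_C(x,L/F)\le\frac{|C|}{|G|}\Pi(x)$, and Lemma \ref{lem:abelian} applies.
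\end{proof}

\section{Sums over integral ideals}\label{sec:sums}

We detect the Frobenius condition with the weight
\[
w(\fa,\theta)=\sum_{\chi\in\widehat A}\overline{\chi}(g)\chi(\fa)\chi_\infty(\theta)\qquad(\theta\in H).
\]
The characters with $\chi(\fa)\ne0$ form a subgroup of $\widehat A$, and the summand is a character of this subgroup. Hence $w(\fa,\theta)\ge0$ for \emph{every} $\fa$, coprime to $\fm$ or not. Also $w(\fp,\theta)=m$ if $\fp$ is unramified with Frobenius $g$ and $\theta\in H^+$.

For $x>0$ and $f\in\cB_T$, put
\[
S(x;f,\fd)=\sum_{\fd\mid\fa}\int_Hw(\fa,\theta)\,f\big((\N\fa/x)^{1/n}\theta\big)\,d\theta,
\]
and define the remainder $R(x;f,\fd)$ by
\begin{equation}\label{eq:Rdef}
S(x;f,\fd)=\frac{\kappa x\widehat f(0)}{\N\fd}-\kappa\sqrt D\,f(0)+R(x;f,\fd).
\end{equation}
The sieve requires upper bounds for $R(x;f,\fd)$ and a lower bound for
\[
V(z)=\sum_{\N\fa\le z}\frac1{\N\fa}.
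\]

\subsection{Evaluating $S(x;f,\fd)$}

\begin{lem}\label{lem:poisson}
Let $f\in\cB_T$ and $M\ge1$. Then
\begin{equation}\label{eq:Rsum}
\sum_{\N\fd\le M}|R(x;f,\fd)|\le\kappa x\,\tau(\fm)^2\,\sup_I\sum_{\N\fd\le M}\frac1{\N\fd}\sum_{0\ne\xi\in I\fd^{-1}}|\widehat f(\xi)|,
\end{equation}
where $I$ runs over the ideal lattices with $\N I\ge x/(D\cQ)$. In particular,
\begin{equation}\label{eq:vanish}
R(x;f,\fd)=0\qquad\text{if }x\ge T^nD\cQ\,\N\fd.
\end{equation}
\end{lem}

\begin{proof}
The multiples of $\fd$ are the ideals $\alpha\fc^{-1}$ with $\alpha\in(\fc\fd\setminus\{0\})/U$. In the term belonging to $\alpha$, replace $\theta$ by $\theta\alpha/(\N\alpha)^{1/n}$. Then split $H$ into the translates of $\cF$ by units, and group the characters by conductor. With $u=(x\N\fc)^{-1/n}\theta$, this gives
\begin{equation}\label{eq:unfold}
S(x;f,\fd)=\sum_\ff\sum_\fc\int_\cF\ \sum_{0\ne\alpha\in\fc\fd}w_\ff(\alpha)f(u\alpha)\,d\theta,
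\end{equation}
where $\ff$ runs over the conductors that occur and
\[
w_\ff(\alpha)=\sum_{\ff_\chi=\ff}\omega_\chi,\qquad \omega_\chi=\overline\chi(g)\overline\chi(\fc)\chi_{\rm f}(\alpha)\chi_\infty(\theta).
\]

Suppose that $\chi\ne1$ and $\ff_\chi\mid\ff$. Then $\omega_\chi$ has mean zero over $\alpha\in(\cO/\ff)^\times$, $\theta\in\cF$, and $\fc$. Indeed, the mean over $\alpha$ vanishes unless $\chi_{\rm f}$ is trivial. In that case $\chi_\infty$ is a character of $H/U$, and the mean over $\theta$ vanishes unless it too is trivial. In the remaining case $\chi$ is a nontrivial class group character, and the mean over $\fc$ vanishes.

For $\fe\mid\ff$ and $\alpha$ coprime to $\ff$, the sum $\sum_{\ff_\chi\mid\fe}\omega_\chi$ is a character sum over a group, so it is nonnegative. By the last paragraph its mean is $1$. Put $\Omega_\ff=(\N\ff)^{-1}\sum_{\alpha\bmod\ff}|w_\ff(\alpha)|$. M\"obius inversion over $\fe$ and \eqref{eq:cnf} give
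\begin{equation}\label{eq:Omega}
\sum_\fc\int_\cF\Omega_\ff\,d\theta\le\tau(\ff)\,\kappa\sqrt D.
\end{equation}

If $\fd$ is not coprime to $\ff$, then $w_\ff$ vanishes on $\fc\fd$. Otherwise $\fc\fd/\fc\fd\ff\cong\cO/\ff$, and Poisson summation on each coset of $\fc\fd\ff$ gives
\[
\sum_{\alpha\in\fc\fd}w_\ff(\alpha)f(u\alpha)=\frac x{\sqrt D\,\N\fd}\sum_{\xi\in I\fd^{-1}}c(\xi)\widehat f(\xi).
\]
Here $|c(\xi)|\le\Omega_\ff$, and $c(0)$ is the mean of $w_\ff$ over $\cO/\ff$. The lattice $I=(u\fc\ff)^*$ does not depend on $\fd$, and it has norm $x/(D\N\ff)\ge x/(D\cQ)$.

The terms $\alpha=0$ and $\xi=0$ vanish unless $\ff=\cO$. For $\ff=\cO$, only the trivial character survives in these terms after averaging over $\fc$ and $\theta$. By \eqref{eq:cnf} they yield the two main terms of \eqref{eq:Rdef}. Bounding the other terms by \eqref{eq:Omega} and using $\sum_{\ff\mid\fm}\tau(\ff)\le\tau(\fm)^2$ proves \eqref{eq:Rsum}.

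If $x\ge T^nD\cQ M$, then every $\xi$ in \eqref{eq:Rsum} has $|\xi|\ge T\sqrt n$ by \eqref{eq:short}. The continuous function $\widehat f$ vanishes there, which proves \eqref{eq:vanish}.
\end{proof}

\begin{cor}\label{cor:crude}
If $Y\ge D\cQ$, then $\Pi(Y)\le(8e)^n\kappa Y$.
\end{cor}

\begin{proof}
Put $x=e^{n-1}Y$. By \eqref{eq:Phi0} and $w\ge0$, we have $\Pi(Y)\le S(x;\Phi_0^2,\cO)$. By \eqref{eq:Rdef} and \eqref{eq:vanish}, this is at most $8^n\kappa x$.
\end{proof}

\subsection{Bounding $R(x;f,\fd)$ on average}
For an ideal lattice $J$, let $\nu(J)$ be the number of nonzero points of $J\cap B$. Since $B$ is closed under multiplication,
\begin{equation}\label{eq:mono}
\nu(tJ)\ge\nu(J)\qquad(t\in B\cap K_\infty^\times).
\end{equation}
Let $\cL_Y$ be the set of ideal lattices of norm $1/Y$. Each is uniquely of the form $(Y\N\fc)^{-1/n}\theta\fc$ with $\theta\in\cF$, and we write $\int_{\cL_Y}dJ$ for $\sum_\fc\int_\cF d\theta$. Multiplication by an ideal lattice $I$ permutes the ideal classes and translates $H/U$. It is therefore a measure-preserving bijection $\cL_Y\to\cL_{Y/\N I}$.

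A nonzero point $t\in J$ determines the integral ideal $\fa=tJ^{-1}$. The change of variables that gave \eqref{eq:unfold} shows that, for measurable $\phi\ge0$,
\begin{equation}\label{eq:unfold2}
\int_{\cL_Y}\nu(J)\phi(J)\,dJ=\sum_\fa\int_H\mathbf 1_B(t)\,\phi(t\fa^{-1})\,d\theta,\qquad t=(\N\fa/Y)^{1/n}\theta.
\end{equation}

\begin{lem}\label{lem:moment}
For all $Y>0$,
\[
\cE(Y):=\int_{\cL_Y}\nu(J)^2\,dJ\le e^{O_\eta(n)}(DY)^\eta\Big(Y+\frac{Y^2}{\sqrt D}\Big).
\]
\end{lem}

\begin{proof}
Poisson summation for $\Phi_0^2$ gives
\begin{equation}\label{eq:RR}
\#(J\cap B)\le\frac{8^n}{\sqrt D\,\N J}\,\#\big(J^*\cap\tfrac13B\big).
\end{equation}
Applying this to one of the two factors $\nu(J)$, we find that
\begin{equation}\label{eq:Esplit}
\cE(Y)\le\frac{8^nY}{\sqrt D}\Big(\int_{\cL_Y}\nu(J)\,dJ+\int_{\cL_Y}\nu(J)\nu(J^*)\,dJ\Big).
\end{equation}
By \eqref{eq:unfold2} and \eqref{eq:beta}, the first integral is
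\[
\sum_{\N\fa\le Y}\beta(\N\fa/Y)\le(3/\eta)^n\,Y^{1+\eta}\,\zeta_K(1+\eta)\le e^{O_\eta(n)}Y^{1+\eta}.
\]
For the second, \eqref{eq:mono} gives $\nu((t\fa^{-1})^*)=\nu(t^{-1}\fa\fD^{-1})\le\nu(\fa\fD^{-1})$ when $t\in B$. So by \eqref{eq:unfold2} and \eqref{eq:beta}, the second integral is at most
\[
(3/\eta)^nY^\eta\sum_\fa\nu(\fa\fD^{-1})=(3/\eta)^nY^\eta\sum_{0\ne\alpha\in\fD^{-1}\cap B}\tau(\alpha\fD).
\]
Each ideal $\alpha\fD$ here has norm at most $D$. There are at most $8^n\sqrt D$ terms, by \eqref{eq:RR} and the fact that $\cO\cap\frac13B=\{0\}$. By Lemma \ref{lem:div}, the second integral is at most $e^{O_\eta(n)}(DY)^\eta\sqrt D$. Inserting both bounds in \eqref{eq:Esplit} proves the lemma.
\end{proof}

\begin{lem}\label{lem:average}
Let $M\ge\sqrt D$, and let $I$ be an ideal lattice with $\N I\ge M/\sqrt D$. Then
\[
\sum_{\N\fd\le M}\frac{\nu(I\fd^{-1})}{\N\fd}\le e^{O_\eta(n)}M^\eta\Big(\frac M{\sqrt D\,\N I}\Big)^{1/2}.
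\]
\end{lem}

\begin{proof}
Let $1\le X\le M$ and $Y=e^nX$. Apply \eqref{eq:unfold2} with $\phi(J)=\nu(IJ)$. By \eqref{eq:mono}, \eqref{eq:beta}, and then Cauchy--Schwarz,
\[
\sum_{\N\fd\le X}\nu(I\fd^{-1})\le\int_{\cL_Y}\nu(J)\nu(IJ)\,dJ\le\cE(Y)^{1/2}\,\cE(Y/\N I)^{1/2}.
\]
The hypotheses give $\N I\ge1$ and $X/\N I\le\sqrt D$. So Lemma \ref{lem:moment} bounds the right side by
\[
e^{O_\eta(n)}(DX)^\eta\Big(\frac{XM}{\sqrt D}\Big)^{1/2}\Big(\frac X{\N I}\Big)^{1/2}.
\]
Multiply by $2/X$ and sum over $X=M,M/2,M/4,\dots$ with $X\ge1$. Since $DM\le M^3$, the lemma follows on replacing $\eta$ by $\eta/3$.
\end{proof}

\begin{prop}\label{prop:level}
Let $T\ge1$, $f\in\cB_T$, $M\ge\sqrt D$, and $x\ge(2T)^n\sqrt D\,\cQ M$. Then
\[
\sum_{\N\fd\le M}|R(x;f,\fd)|\le e^{O_{\eta,T}(n)}\,\kappa\,\|f\|_{L^1}\,x^{\eta}\big(x\sqrt D\,\cQ M\big)^{1/2}.
\]
\end{prop}

\begin{proof}
If $|\xi|\le T\sqrt n$, then $\sum n_v|\xi_v|\le Tn$. The positive integers $k_v=\lfloor|\xi_v|/T\rfloor+1$ then satisfy $\sum n_vk_v\le2n$, and $\xi\in TkB$. There are at most $\binom{2n}r\le4^n$ such vectors $k$, and each has $\N k\le2^n$. Hence
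\[
\sum_{0\ne\xi\in I\fd^{-1}}|\widehat f(\xi)|\le\|f\|_{L^1}\sum_k\nu(I_k\fd^{-1}),\qquad I_k=(Tk)^{-1}I.
\]
For $I$ as in \eqref{eq:Rsum}, we have $\N I_k\ge x/((2T)^nD\cQ)\ge M/\sqrt D$. Apply Lemma \ref{lem:average} to each $I_k$. The result follows from \eqref{eq:Rsum}, since $\tau(\fm)^2\le e^{O_\eta(n)}\cQ^\eta$ by Lemma \ref{lem:div} and $\cQ M\le x$.
\end{proof}

\subsection{Bounding $V(z)$}
In this subsection $s=\sigma+it$ is a complex variable. We use the following case of Rademacher's Phragm\'en--Lindel\"of theorem \cite[Theorem 2]{Rad}. Suppose that $\phi$ is holomorphic and of polynomial growth on $0\le\sigma\le1$, and that $|\phi(it)|\le(a|t|)^{b}$ and $|\phi(1+it)|\le1$ with $a,b>0$. Then $|\phi(s)|\le(a|s|)^{b(1-\sigma)}$ throughout the strip. (Let the parameter $Q$ in \cite{Rad} tend to $0$.)

\begin{prop}\label{prop:V}
Put $\Delta=\frac14\log D+5n$. Then $V(z)\ge\kappa(\log z-\Delta)$ for all $z>0$.
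\end{prop}

\begin{proof}
We shift a contour, and show that the shifted integral is nonnegative instead of showing that it is small.

\emph{Step 1: a factorization of $\zeta_K$.} For $\sigma>0$, put
\[
P(s)=\exp\Big(\sum_\fp\sum_{j\ge1}\frac{\N\fp^{-js}}{j(\N\fp^j+1)}\Big)=\sum_{j\ge1}\frac{a_j}{j^s}.
\]
Then $a_j\ge0$, and
\begin{equation}\label{eq:PP}
P(s)P(s+1)=\zeta_K(1+s).
\end{equation}
This continues $P$ to $\sigma>-1$, where its only pole is at $0$. We write $P(s)=\kappa_0(1/s+\gamma+\cdots)$, with $\kappa_0=\kappa/P(1)$ and $\gamma\in\R$. By the classical lower bound for $\zeta_K$ on $\sigma\ge1$, the function $1/P(s)$ is holomorphic and of polynomial growth on $\sigma\ge0$. (No uniformity in $K$ is needed here.) Hence
\[
\Theta(s)=-D^{-s/2}\frac{\zeta_K(1-s)}{P(s)P(1-s)}=-D^{-s/2}\frac{P(-s)}{P(s)}
\]
is holomorphic and of polynomial growth on $0\le\sigma\le1$.

The second expression gives $|\Theta(it)|=1$. The first expression, \eqref{eq:PP}, and the functional equation give
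\[
|\Theta(1+it)|=D^{-1/2}\Big|\frac{\zeta_K(-it)}{\zeta_K(1+it)}\Big|=\Big(\frac{|t|}{2\pi}\Big)^{n/2}\Big|\tanh\frac{\pi t}2\Big|^{r_1/2}.
\]
Rademacher's theorem, applied to $\Theta(1-s)$, now yields
\begin{equation}\label{eq:Theta}
|\Theta(s)|\le\big(|1-s|/(2\pi)\big)^{n\sigma/2}\qquad(0\le\sigma\le1).
\end{equation}
Near $0$ we have $\Theta(s)=1-2bs+\cdots$ with $b=\gamma+\frac14\log D$. Taking $s>0$ small in \eqref{eq:Theta} shows that $b\ge0$. Put $h=b+4n$.

\emph{Step 2: a nonnegative kernel.} Let $\sigma_0=1/(2n)$. By \eqref{eq:Theta}, the holomorphic function $(\Theta(s)-1)/s$ is $O(|t|^{-3/4})$ at infinity in $0\le\sigma\le\sigma_0$. By the Paley--Wiener theorem for a strip, it is the two-sided Laplace transform of a real function $k_0$ with $k_0(u)e^{-\sigma u}\in L^2(\R)$ for $0\le\sigma\le\sigma_0$. Thus $k=\mathbf 1_{(0,\infty)}+k_0$ has transform $\Theta(s)/s$ for $0<\sigma\le\sigma_0$. Plancherel's theorem and \eqref{eq:Theta} give
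\[
\int_\R k(u)^2e^{-u/n}\,du\le\frac1{(2\pi)^{3/2}}\int_\R\frac{1+|t|^{1/2}}{\sigma_0^2+t^2}\,dt=\frac{\pi(1+\sqrt{2\sigma_0})}{(2\pi)^{3/2}\sigma_0}\le0.8\,n.
\]
Since $h\ge4n$, Cauchy--Schwarz gives
\begin{equation}\label{eq:kneg}
\int_{-\infty}^0|k(u)|e^{-u/h}\,du\le(0.8n\cdot2n)^{1/2}\le\frac{4n}3.
\end{equation}

Next, Laplace inversion gives
\[
\int_{-\infty}^0k(u)\,du=\frac1{2\pi i}\int_{(\sigma_0/2)}\frac{\Theta(s)-1}{s^2}\,ds=-b+\frac1{2\pi}\int_\R\frac{1-\Re\Theta(it)}{t^2}\,dt.
\]
Here we moved the contour to the imaginary axis and collected half of the residue $-2b$ at $0$. Since $|\Theta(it)|=1$, we have $1-\Re\Theta(it)=\frac12|\Theta(it)-1|^2$. So the last term equals $\frac12\|k_0\|^2$, and \eqref{eq:kneg} implies
\begin{equation}\label{eq:k0}
\tfrac12\|k_0\|^2\le b+4n/3.
\end{equation}

We claim that the continuous function
\[
k_1(u)=\frac1h\int_u^\infty k(u')e^{(u-u')/h}\,du'
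\]
is nonnegative. For $u\ge0$, Cauchy--Schwarz, \eqref{eq:k0}, and the inequality $1-\sqrt y\ge(1-y)/2$ give
\[
k_1(u)\ge1-\frac{\|k_0\|}{\sqrt{2h}}\ge1-\Big(\frac{b+4n/3}h\Big)^{1/2}\ge\frac{4n}{3h}.
\]
For $u<0$, \eqref{eq:kneg} gives $k_1(u)\ge e^{u/h}\big(k_1(0)-\frac{4n}{3h}\big)\ge0$. This proves the claim. The Laplace transform of $k_1$ is $\Theta(s)/(s(1-hs))$ for $0<\sigma<1/h$.

\emph{Step 3: the contour shift.} Fix $0<c<1/h$, and let $X>0$. Laplace inversion and the substitution $s\mapsto-s$ give
\begin{align*}
0\le\sum_ja_j\,k_1\Big(\log\frac{\sqrt D}{jX}\Big)&=\frac1{2\pi i}\int_{(c)}\frac{P(s)\Theta(s)D^{s/2}X^{-s}}{s(1-hs)}\,ds\\
&=\frac1{2\pi i}\int_{(-c)}\frac{P(s)X^s}{s(1+hs)}\,ds.
\end{align*}
Since $c<1/(4n)$, the convexity bound gives $P(s)\ll_K|t|^{1/2}$ for $|\sigma|\le c$ and $|t|\ge1$. So we may move the last contour to $\sigma=c$, crossing only the pole at $0$. We obtain
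\[
0\le\sum_{j\le X}a_j\big(1-(j/X)^{1/h}\big)-\kappa_0(\log X+\gamma-h).
\]
As $h-\gamma=\frac14\log D+4n$, it follows that
\[
\sum_{j\le X}a_j\ge\kappa_0\big(\log X-\tfrac14\log D-4n\big)\qquad\text{for all }X>0.
\]
By \eqref{eq:PP},
\[
V(z)=\sum_{l\ge1}\frac{a_l}l\sum_{j\le z/l}a_j\ge\kappa\Big(\log z-\frac14\log D-4n+\frac{P'}P(1)\Big).
\]
Finally, $-\frac{P'}P(1)\le-\frac{\zeta_K'}{\zeta_K}(2)\le-n\frac{\zeta'}\zeta(2)<n$.
\end{proof}

Since $V(z)\le z^\eta\zeta(1+\eta)^n$, the case $z=e^{\Delta+1}$ of the proposition gives
\begin{equation}\label{eq:kappa}
\kappa\le e^{\eta(\Delta+1)}\zeta(1+\eta)^n\le e^{O_\eta(n)}D^\eta.
\end{equation}

\section{Implementing the Selberg sieve}\label{sec:sieve}

Let $\ell>0$ and $z=e^{\Delta+\ell}$. Our sieve weights will be functions on $K_\infty$. We first choose their scalar coefficients.

\begin{lem}\label{lem:p}
There are numbers $p(\fr)\ge0$, supported on the squarefree ideals of norm at most $z$ and with sum $1$, such that for all $\fr$ and $\fd$,
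\[
\text{\rm(a)}\ \ p(\fr)\le\frac1{\kappa\ell\varphi(\fr)},\qquad
\text{\rm(b)}\ \ \sum_\fr p(\fr)\Big(\frac{\N\fr}z\Big)^{\frac1{2n}}\le\frac{2n}\ell,\qquad
\text{\rm(c)}\ \ \N\fd\sum_{\fd\mid\fr}p(\fr)\le1.
\]
\end{lem}

\begin{proof}
List the squarefree ideals in order of nondecreasing norm. Starting from $0$, assign to them consecutive intervals of lengths $1/(\kappa\varphi(\fr))$, open on the left and closed on the right. Let $\ell p(\fr)$ be the length of the part of the interval of $\fr$ that lies in $(0,\ell]$. Then (a) holds.

By Proposition \ref{prop:V}, for $u>0$ we have
\[
\sum_{\N\fr\le e^{\Delta+u}}\frac{\mu(\fr)^2}{\varphi(\fr)}\ge V(e^{\Delta+u})\ge\kappa u.
\]
So $u$ lies in the interval of an ideal of norm at most $e^{\Delta+u}$. This gives the support condition and $\sum p(\fr)=1$. It also bounds the sum in (b) by $\ell^{-1}\int_0^\ell e^{(u-\ell)/(2n)}\,du\le2n/\ell$.

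For (c) we may assume that $\fd$ is squarefree. The product $\varphi(\fr)p(\fr)$ is nonincreasing along the list. Hence $p(\fe\fs)\ge\varphi(\fd/\fe)p(\fd\fs)$ whenever $\fe\mid\fd$ and $\fs$ is coprime to $\fd$. Summing over $\fe$ and $\fs$ gives (c).
\end{proof}

\begin{lem}\label{lem:sieve}
For each squarefree $\fr$ with $\N\fr\le z$, let $\phi_\fr$ belong to one of the spaces $\cP_T$. Put
\[
\lambda_\fd=\mu(\fd)\,\N\fd\sum_{\fd\mid\fr}p(\fr)\phi_\fr.
\]
Let $x>0$ and $z\le X_1<X_2$, and suppose that
\begin{equation}\label{eq:major}
\int_{H^+}\lambda_{\cO}(y^{1/n}\theta)^2\,d\theta\ge1\qquad(X_1/x<y\le X_2/x).
\end{equation}
Then
\[
\Pi(X_2)-\Pi(X_1)\le\frac x\ell\sum_\fr p(\fr)\|\phi_\fr\|^2+\sum_{\fd,\fe}\big|R(x;\lambda_\fd\lambda_\fe,[\fd,\fe])\big|.
\]
\end{lem}

\begin{proof}
If $\N\fp>z$, then $\sum_{\fd\mid\fp}\lambda_\fd=\lambda_{\cO}$. Since $w\ge0$, \eqref{eq:major} gives
\begin{align*}
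\Pi(X_2)-\Pi(X_1)&\le\sum_\fa\int_Hw(\fa,\theta)\Big(\sum_{\fd\mid\fa}\lambda_\fd\big((\N\fa/x)^{1/n}\theta\big)\Big)^2d\theta\\
&=\sum_{\fd,\fe}S(x;\lambda_\fd\lambda_\fe,[\fd,\fe]).
\end{align*}
Insert \eqref{eq:Rdef}. The values at the origin contribute $-\kappa\sqrt D\,(\sum_\fd\lambda_\fd(0))^2\le0$. M\"obius inversion gives $\sum_{\fr\mid\fd}\lambda_\fd/\N\fd=\mu(\fr)p(\fr)\phi_\fr$. So Selberg's diagonalization of the main term reads
\[
\kappa x\sum_{\fd,\fe}\frac{\int\lambda_\fd\lambda_\fe\,dt}{\N[\fd,\fe]}=\kappa x\sum_\fr\varphi(\fr)\Big\|\sum_{\fr\mid\fd}\frac{\lambda_\fd}{\N\fd}\Big\|^2=\kappa x\sum_\fr\varphi(\fr)p(\fr)^2\|\phi_\fr\|^2.
\]
Lemma \ref{lem:p}(a) completes the proof.
\end{proof}

If every $\phi_\fr$ is one of the functions $\Phi_T$ of Lemma \ref{lem:PhiT}, then \eqref{eq:major} holds with $X_1=x$ and $X_2=2x$. Indeed, $\lambda_{\cO}$ is a convex combination of these functions. Its integral against $\Psi$ is therefore at least $1$ for $1\le y\le2$, and Cauchy--Schwarz applies.

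\section{Brun--Titchmarsh for abelian extensions}\label{sec:BT}

\begin{proof}[Proof of Lemma \ref{lem:abelian}(a)]
We may assume that $\epsilon\le1$. Put $\eta=\epsilon^2/100$ and $T=25/\eta^2$. By taking $c(\epsilon)$ large, we may assume that $x$ is large in terms of $\epsilon$ and that each factor $e^{O_\epsilon(n)}$ below is at most $x^\eta$. From \eqref{eq:range},
\begin{equation}\label{eq:DQ}
D\cQ\le x^{1-\epsilon/2}\le x^{1-8\eta}.
\end{equation}
Define $M$, $z$, and $\ell$ by
\[
M=z^2=\frac{x^{1-8\eta}}{\sqrt D\,\cQ},\qquad \ell=\log z-\Delta.
\]
By \eqref{eq:DQ} we have $M\ge\sqrt D$ and $\log x\le\frac2\epsilon\log(x/(D\cQ))$. Since $10n\le\eta\log x$,
\begin{equation}\label{eq:ell}
2\ell=\log\frac x{D\cQ}-8\eta\log x-10n\ge(1-0.18\epsilon)\log\frac x{D\cQ}>0.
\end{equation}

Let $x^{1-4\eta}\le X\le x$, so that $X\ge z$. Apply Lemma \ref{lem:sieve} with $X$ in place of $x$ and with $\phi_\fr=\Phi_T$ for all $\fr$. By Lemma \ref{lem:p}(c), each $\lambda_\fd$ is $\Phi_T$ times a scalar of modulus at most $1$. Since $\|\Phi_T\|^2\le1+\eta$, we get
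\[
\Pi(2X)-\Pi(X)\le\frac{(1+\eta)X}\ell+\sum_{\N\fd\le M}\tau(\fd)^2\,|R(X;\Phi_T^2,\fd)|.
\]
We have $\Phi_T^2\in\cB_{2T}$ and $X\ge(4T)^nx^{1-8\eta}=(4T)^n\sqrt D\,\cQ M$. Apply Proposition \ref{prop:level}, Lemma \ref{lem:div}, and \eqref{eq:kappa}, each with $\eta/4$ in place of $\eta$. They bound the last sum by
\[
e^{O_\epsilon(n)}x^\eta\,(x\cdot x^{1-8\eta})^{1/2}\le x^{1-2\eta}.
\]
Corollary \ref{cor:crude}, \eqref{eq:kappa}, and \eqref{eq:DQ} also give $\Pi(2x^{1-4\eta})\le x^{1-2\eta}$. Summing over those $X=x/2,x/4,\dots$ that are at least $x^{1-4\eta}$, we conclude that
\[
\Pi(x)\le\frac{(1+\eta)x}\ell+O(x^{1-2\eta}\log x)\le\frac{(1+2\eta)x}\ell.
\]
The result follows from \eqref{eq:ell}, because $2(1+0.02\epsilon)\le(2+\epsilon)(1-0.18\epsilon)$.
\end{proof}

For the explicit bound we stay in the range where all remainders vanish.

\begin{proof}[Proof of Lemma \ref{lem:abelian}(b)]
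Put
\[
q_0=e^{2\Delta}D\cQ=e^{10n}D^{3/2}\cQ,\qquad q_1=e^{7.3n}q_0,\qquad\text{so that}\quad q=e^{5.7n}q_1.
\]

\emph{Step 1: dyadic intervals.} Let $x>q_1$, and define $z=e^{\Delta+\ell}$ by $x=200^nD\cQ z^2$. Since $200e^2<e^{7.3}$, we have $2(\ell-n)\ge\log(x/q_1)>0$. In Lemma \ref{lem:sieve}, take
\[
\phi_\fr=\Phi_{T(\fr)},\qquad T(\fr)=100\,(z/\N\fr)^{1/n}.
\]
Then $\lambda_\fd\in\cP_{T(\fd)}$, because $T(\fr)\le T(\fd)$ when $\fd\mid\fr$. For $\N\fd,\N\fe\le z$,
\[
(T(\fd)+T(\fe))^n\,\N[\fd,\fe]\le100^nz\big((\N\fd)^{1/n}+(\N\fe)^{1/n}\big)^n\le200^nz^2.
\]
So every remainder vanishes by \eqref{eq:vanish}. Lemmas \ref{lem:PhiT} and \ref{lem:p}(b) give $\sum p(\fr)\|\phi_\fr\|^2\le1+n/\ell$. Hence
\begin{equation}\label{eq:dyadic}
\Pi(2x)-\Pi(x)\le\frac x\ell\Big(1+\frac n\ell\Big)\le\frac x{\ell-n}\le\frac{2x}{\log(x/q_1)}\qquad(x>q_1).
\end{equation}

\emph{Step 2: small primes.} Put $Y=110q_1$. Apply Lemma \ref{lem:sieve} with $\ell=4$, $\phi_\fr=\Phi_0$, $x=e^{n-1}Y$, $X_1=z$, and $X_2=Y$. Condition \eqref{eq:major} follows from \eqref{eq:Phi0}. The remainders vanish, since $D\cQ z^2=e^8q_0\le x$. Thus
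\[
\Pi(Y)-\Pi(z)\le\tfrac14\,8^ne^{n-1}Y\le10.2\,(8e)^nq_1.
\]
By Corollary \ref{cor:crude} and the first inequality in \eqref{eq:kappa} with $\eta=1$,
\[
\Pi(z)\le(8e)^n\kappa D\cQ z\le e^5\,36^nq_0\le4q_1.
\]
Therefore $\Pi(110q_1)\le11(8e)^nq_1\le q$. For $X>55q_1>e^4q_1$, \eqref{eq:dyadic} gives $\Pi(2X)-\Pi(X)\le X/2$. Halving $x$ until it is at most $110q_1$, we obtain
\begin{equation}\label{eq:linear}
\Pi(x)\le q+x/2\qquad(x>0).
\end{equation}

\emph{Step 3: induction.} Put $W(x)=2x/\log(x/q)$. If $q<x\le16q$, then
\[
\Big(\frac qx+\frac12\Big)\log\frac xq\le\frac1e+\frac{\log16}2<2,
\]
so $\Pi(x)\le W(x)$ by \eqref{eq:linear}. Now suppose that $x>8q$ and $\Pi(x)\le W(x)$. Write $x=2^uq$, with $u>3$. Since $q\ge8q_1$,
\[
W(2x)-W(x)=\frac{2x}{\log2}\Big(\frac2{u+1}-\frac1u\Big)\ge\frac{2x}{(u+3)\log2}\ge\frac{2x}{\log(x/q_1)}.
\]
By \eqref{eq:dyadic}, $\Pi(2x)\le W(2x)$. Hence $\Pi(x)\le W(x)$ for all $x>q$.
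\end{proof}

\section{Proof of Proposition \ref{prop:sharp} and Corollary \ref{cor:forms}}\label{sec:last}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Fix $\vartheta$ with $\min(a,b)<\vartheta<1$. Let $p_0\equiv3\pmod4$ be a large prime, and put $x=p_0^\vartheta$.

Suppose first that $b<\vartheta$. Take $K=\Q$ and $L=\Q(e^{2\pi i/p_0})$, and let $C$ be the Frobenius class of $2$. Then $D_K=1$ and $\cQ=p_0$, so $x\ge cD_K^a\cQ^b$ for large $p_0$. We have $\pi_C(x,L/K)\ge1$, while $x/[L:K]\to0$.

Suppose instead that $a<\vartheta$. Every prime $p<p_0$ with $p\equiv\pm2\pmod5$ is inert in one of the fields $\Q(\sqrt{-p_0})$ and $\Q(\sqrt{-5p_0})$. So one of them, which we call $K$, has $\gg\sqrt x/\log x$ inert primes $p\le\sqrt x$. Let $L$ be its Hilbert class field, and let $C=\{1\}$. Then $\cQ=1$ and $p_0\le D_K\le5p_0$, so again $x\ge cD_K^a\cQ^b$ for large $p_0$. The inert primes generate principal prime ideals of norm at most $x$. By Siegel's lower bound for $h_K=[L:K]$,
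\[
\frac{[L:K]\log x}x\,\pi_C(x,L/K)\gg\frac{h_K}{\sqrt x}\ge p_0^{(1-\vartheta)/2-o(1)},
\]
which tends to infinity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:forms}]
Let $K=\Q(\sqrt{-d})$, write $d=D_Kj^2$, and let $L$ be the ring class field of the order of conductor $j$. We use the following facts from \cite[\S\S7--9]{Cox}. The degree $[L:K]$ is $h(-d)$. The conductor of $L/K$ divides $j\cO$, so $D_K\cQ\le d$. The class of $f$ corresponds to an element $g\in\operatorname{Gal}(L/K)$, and $g=g^{-1}$ exactly when $\delta_f=1/2$. A prime $p\nmid d$ represented by $f$ splits in $K$ into two primes with Frobenius elements $g$ and $g^{-1}$.

It follows that $\pi_f(x)\le\delta_f\,\Pi(x)/h(-d)+O(\log d)$. Apply Lemma \ref{lem:abelian}(a) with $\epsilon/2$ in place of $\epsilon$. Since $h(-d)\ll\sqrt d\log d$, the term $O(\log d)$ is absorbed when $c'(\epsilon)$ is large.
\end{proof}

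\end{document}
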